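\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,eucal}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
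\newcommand{\sus}{\mathsf{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Cat}{\mathcal{C}\mathsf{at}_\infty}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\coOp}{coOp}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inp}{in}
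\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Day}{Day}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\KD}{KD}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Rigidity of enriched $\infty$-operads]{On the rigidity of enriched $\infty$-operads and the uniqueness of Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all equivalences between $\infty$-categories of reduced operads in stable symmetric monoidal $\infty$-categories. Each of them is, in a unique way, a symmetric monoidal equivalence of the bases followed by an operadic suspension along an invertible object. Thus the $\infty$-category of operads remembers its base, and the autoequivalences of reduced operads in spectra form the Picard space of the sphere. It follows that Koszul duality for spectral operads is unique, and that Ching's point-set construction of it agrees with the $\infty$-categorical one.
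\end{abstract}

\maketitle

\section*{Introduction}

Operads in spectra and in chain complexes can by now be treated in several $\infty$-categorical formalisms, and these are known to agree. Chu and Haugseng compared their models with strict operads \cite{CH20}, and Haugseng described them by a composition product \cite{Haug22}. Arakawa identified this composition product with Brantner's \cite{Ara26,Bra17}. Zetto related a colored form of Brantner's approach to Lurie's $\infty$-operads \cite{Zet26}.

Each of these results produces one equivalence between two given models. They do not say how many equivalences there are, and so every construction with operads has to be compared separately. Koszul duality is the main example. It has a point-set definition, due to Ching and Salvatore \cite{Chi05,Chi12}, which underlies the self-duality of the $\mathbb{E}_n$-operads \cite{CS20}. It also has an $\infty$-categorical definition through Lurie's bar construction, which is the one used in \cite{Heu24,BB24,Bla26}. By \cite{Ara26}, the second definition is insensitive to the choice of composition product. Its agreement with the first was anticipated in the introduction of \cite{Haug22}, but we know of no proof in the literature.

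For $\infty$-categories, questions of this kind are settled by To\"en's computation of the autoequivalences of the theory \cite{Toe05}, extended to $(\infty,n)$-categories in \cite{BSP21}. Ara, Groth and Guti\'errez showed that colored $\infty$-operads in spaces have a contractible space of autoequivalences \cite{AGG15}. These arguments locate a dense family of rigid objects, such as simplices or trees. No comparable family is available over a stable base, where operations can be added to one another and free objects have many automorphisms.

In this paper we solve the problem for reduced operads over every stable base. Write $\Op(\cC)$ for the $\infty$-category of monochromatic operads $P$ in $\cC$ with $P(0)=0$ and $P(1)=\one$. Every invertible object $L$ gives an operadic suspension $P\mapsto\sus_L\otimes P$, which tensors $P(n)$ with $L^{\otimes(n-1)}$.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
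Let $\cC$ and $\cD$ be idempotent complete stable $\infty$-categories with symmetric monoidal structures that are exact in each variable. The map
\[
\Eq^{\otimes}(\cC,\cD)\times\Pic(\cD)\to\Eq(\Op(\cC),\Op(\cD)),\qquad(f,L)\mapsto\sus_L\otimes f(-),
\]
is a homotopy equivalence.
\end{introthm}

The right-hand side consists of all equivalences of the bare $\infty$-categories. They are not assumed to be natural in the base or to respect any additional structure. In particular, $\Op(\cC)$ determines $\cC$ together with its symmetric monoidal structure. For spectra we obtain
\[
\Aut(\Op(\Sp))\simeq\Pic(\Sph)\simeq\ZZ\times B\mathrm{GL}_1(\Sph).
\]
So a comparison between any two models of reduced spectral operads is unique once it is normalized in arity two. Koszul duality is itself an equivalence out of $\Op(\cC)$, and the same conclusion applies to it.

\begin{introthm}[Theorem \ref{thm:koszul}]\label{thm:B}
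Consider functors $\Op(\Sp)^{\op}\to\Op(\Sp)$ that carry filtered colimits to limits, restrict to an anti-equivalence of termwise finite operads, and are normalized in arity two. The space of such functors is contractible. In particular, Ching's derived Koszul dual is naturally equivalent to the Spanier--Whitehead dual of Lurie's bar construction.
\end{introthm}

The restriction to reduced operads and stable bases is used throughout, and we make no claim outside this setting. It is the setting in which bar--cobar duality is proved in \cite{Chi12,Heu24}.

The difficulty in Theorem \ref{thm:A} is that a natural composition law on operads could be a sum of composites along many different trees, and it need not respect the actions of the symmetric groups in any evident way. We first show that an equivalence remembers which vertices of a tree are adjacent. By attaching an auxiliary vertex to every free edge, we then recover the whole tree. This makes the composition law diagonal up to homotopy. The obstructions to making it coherently diagonal lie in a complex spanned by pairs of distinct trees with the same vertices, and we prove that this complex is acyclic.

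The closest precedent for the last step is the theorem of Dotsenko and Khoroshkin that the deformation complex of the pre-Lie operad is acyclic \cite{DK20}. The resolution that we use for it is suggested by Hoang's description of the cotangent complex of an operad \cite{Hoa20}. Studying an $\infty$-category through the multilinear structure on its stabilization is an idea from Goodwillie calculus, developed in \cite[Chapter 6]{HA} and \cite{BB24}. For algebras over dg operads, point-set and $\infty$-categorical Koszul dualities are compared in \cite{PRY26}.

\subsection*{Organization of the paper}

Section \ref{sec:statement} contains the definitions and the main theorem. Section \ref{sec:constant} classifies the equivalences that are coherently diagonal. In Sections \ref{sec:arity} and \ref{sec:trees}, we show that an arbitrary equivalence preserves arities and is diagonal up to homotopy. Section \ref{sec:vanishing} proves the acyclicity statement. The main theorem is proved in Section \ref{sec:proof} and applied to Koszul duality in Section \ref{sec:koszul}.

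\subsection*{Notation and convention}
\begin{itemize}
\item Our terminology follows \cite{HTT,HA}. We enlarge the universe whenever a given $\infty$-category has to be small. We write $\ul n=\{1,\dots,n\}$.
\item A \textbf{stable base} is a symmetric monoidal $\infty$-category $\cC$ as in Theorem \ref{thm:A}. We write $\widehat\cC$ for its ind-completion. Homotopy idempotents split in $\cC$, and in $\infty$-categories of functors to $\cC$ \cite[Lemma 1.2.4.6]{HA}.
\item We write $\Eq$ and $\Eq^\otimes$ for spaces of equivalences and of symmetric monoidal equivalences, and $\Pic$ for the space of invertible objects.
\item \textbf{Trees} are finite and rooted, and each vertex $v$ has a set $\inp(v)$ of at least two inputs. The \textbf{flags} of $v$ are its inputs and its output. Leaves and the root count as edges. Trees have at least one vertex, except for the single edge $\eta$, which is allowed only where we say so.
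\item A \textbf{subtree} is a nonempty connected set of vertices. A \textbf{face} of a tree is a subtree together with a partition into subtrees, called \textbf{blocks}. Contracting the blocks turns a face into a tree. In the category $\Omega$ of trees, a morphism $T\to S$ is an isomorphism of $T$ with a face of $S$. It sends edges to edges. It also induces a pointed map $\Ver(S)_+\to\Ver(T)_+$, sending a vertex to its block if it has one, and to the base point otherwise.
\end{itemize}

\section{\label{sec:statement}Stating the main result}

\subsection{Reduced operads}

\begin{defn}
The colored operad $\cT$ has the integers $n\geq2$ as colors. An element of $\cT(n_1,\dots,n_k;N)$, where $k\geq1$, is an isomorphism class of trees with vertices $1,\dots,k$, with bijections of $\inp(i)$ with $\ul{n_i}$ and of the set of leaves with $\ul N$. Composition $T\circ_vS$ substitutes $S$ for the vertex $v$ of $T$. For a symmetric monoidal $\infty$-category $\cC$, we put $\Op(\cC)=\Alg_{\cT}(\cC)$.
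\end{defn}

The unary operations of $\cT$ form the groups $\Sigma_n$. The set $\cT(n_1,\dots,n_k;N)$ is finite, and it is nonempty exactly when
\begin{equation}\label{eq:weight}
N-1=\textstyle\sum_i(n_i-1).
\end{equation}

\begin{rem}\label{rem:models}
Let $\cC$ be presentably symmetric monoidal. By \cite[Section 5]{CH20}, monochromatic $\infty$-operads in $\cC$ are the algebras over the colored operad for operads, which contains $\cT$. The left adjoint of restriction to $\cT$ adds an initial object in arity $0$ and the unit in arity $1$, as one checks on free algebras. Hence $\Op(\cC)$ is the full subcategory of reduced operads in the model of \cite{CH20}, and therefore also in those of Haugseng and Brantner \cite{Haug22,Ara26}. By \cite{Bar18}, $\Op(\cS)$ consists of the $\infty$-operads in the sense of \cite{HA} that have a contractible underlying $\infty$-category and no nullary operations.
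\end{rem}

\begin{notation}
Let $\cC$ be a stable base. We write $\Seq_n(\cC)$ for the $\infty$-category of functors from $n$-element sets and bijections to $\cC$, and put $\Seq(\cC)=\prod_{n\geq2}\Seq_n(\cC)$. Evaluation at $\ul n$ is denoted by $\ev\colon\Seq_n(\cC)\to\cC$. Its left and right adjoint is $\ind=\ind_n$, where $\ind(x)(I)$ is a sum of copies of $x$ indexed by the bijections $I\to\ul n$.

The forgetful functor $U\colon\Op(\cC)\to\Seq(\cC)$ has a left adjoint $\Free$. The monad $F=U\Free$ is given by the finite sum
\begin{equation}\label{eq:free}
F(X)(I)=\bigoplus_{T}\ \bigotimes_{v\in\Ver(T)}X(\inp(v))
\end{equation}
over the trees $T$ with set of leaves $I$. Indeed, this is the formula for free algebras in $\widehat\cC$, and it preserves $\Seq(\cC)$.
\end{notation}

\subsection{Main result}

We will see in Proposition \ref{prop:constant} that for each $L\in\Pic(\cD)$ there is a unique operad $\sus_L$ whose structure maps are equivalences and which has $\sus_L(2)=L$. It is the reduced endomorphism operad of $L^{-1}$. The termwise tensor product with $\sus_L$ is the \textbf{operadic suspension} along $L$. For $L=\Sph^1$ it is the usual one, as in \cite{ABH25}.

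\begin{thm}\label{thm:main}
For all stable bases $\cC$ and $\cD$, the map
\[
\Eq^{\otimes}(\cC,\cD)\times\Pic(\cD)\to\Eq(\Op(\cC),\Op(\cD)),\qquad(f,L)\mapsto\sus_L\otimes f(-),
\]
is a homotopy equivalence.
\end{thm}

The functor $R\mapsto\Mod_R$ from $\mathbb{E}_\infty$-rings to stable presentably symmetric monoidal $\infty$-categories is fully faithful \cite[Section 4.8.5]{HA}. So the theorem has the following special case.

\begin{cor}
For $\mathbb{E}_\infty$-rings $R$ and $R'$, we have
\[
\Eq(\Op(\Mod_R),\Op(\Mod_{R'}))\simeq\Eq_{\CAlg(\Sp)}(R,R')\times\Pic(R').
\]
In particular, $\Aut(\Op(\Sp))\simeq\Pic(\Sph)$.
\end{cor}

\section{\label{sec:constant}Constant operads}

A commutative algebra $M$ restricts to a $\cT$-algebra $cM$, all of whose terms are $M$. In this section we compute maps between such operads in $\Cat$. Call $\varphi\colon cM\to cM'$ \textbf{nondegenerate} if $\varphi_2(\one)$ is invertible. We write $\Map^{\nd}$ for the space of these maps, and $1$ for the trivial commutative monoid.

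\begin{prop}\label{prop:constant}
Let $M$ and $M'$ be symmetric monoidal $\infty$-categories.
\begin{enumerate}
\item Evaluation in arity two is an equivalence $\Map^{\nd}(c1,cM')\to\Pic(M')$. We denote its inverse by $L\mapsto\sus_L$.
\item The assignment $(f,L)\mapsto\sus_L\otimes c(f)$ is an equivalence
\[
\Map_{\CAlg(\Cat)}(M,M')\times\Pic(M')\to\Map^{\nd}(cM,cM').
\]
\end{enumerate}
\end{prop}

We first treat commutative monoids in spaces. For such a monoid $M$, let $BM$ be the symmetric monoidal $\infty$-category with one object and endomorphisms $M$. We write $\Map_{\mathrm{Lur}}$ for spaces of maps of $\infty$-operads in the sense of \cite{HA}.

\begin{lem}\label{lem:BM}
For $P\in\Op(\cS)$, the space $\Map(P,cM)$ is naturally the fiber of $\Map_{\mathrm{Lur}}(P,BM^\otimes)\to(BM)^{\simeq}$ over the unit object.
\end{lem}

\begin{proof}
The fiber is $\Map(P,rM)$, where $rM$ is the reduced endomorphism operad of the unit of $BM$. All terms of $rM$ are naturally equivalent to $M$. So $c$ and $r$ are two $\cT$-algebra structures on the forgetful functor $\CAlg(\cS)\to\cS$. By the Yoneda lemma, the natural maps $M^k\to M$ form the groupoid of finite sets over $\ul k$. The component of the $k$-fold product is contractible. Both structures take values in these components, as can be seen on discrete monoids. Thus both factor through a copy of the terminal operad, and $c\simeq r$.
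\end{proof}

\begin{lem}\label{lem:loc}
Let $M,M'\in\CAlg(\cS)$, with $M$ free on a finite set $X$. Then
\[
\Map_{\CAlg(\cS)}(M,M')\to\Map^{\nd}_{\mathrm{Lur}}(cM,(BM')^\otimes)
\]
is an equivalence.
\end{lem}

\begin{proof}
The operad $cM$ has no nullary operations. Maps from it to $(BM')^\otimes$ are therefore nonunital symmetric monoidal functors $\Env\to BM'$, where $\Env$ is its envelope over the nonunital commutative operad \cite[Proposition 2.2.4.9]{HA}. The objects of $\Env$ are the nonempty finite sets. A morphism $I\to I'$ consists of a surjection, a finite set $A$ over $X$, and a map $A\to I'$ whose values have at least two preimages in $I$. Let $W$ be the class of morphisms with $A=\emptyset$. The nondegenerate maps are those that invert $W$.

We claim that the functor $\Env\to BM$ remembering only $A\to X$ is a localization at $W$. By \cite[Theorem 3.8]{MG19}, the localization is the $\infty$-category associated with the simplicial space $[k]\mapsto|\Fun([k],\Env)^W|$, where the superscript restricts to natural transformations with components in $W$. So it suffices to show that the fibers of $\Fun([k],\Env)^W\to M^k$ are weakly contractible.

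An object of the fiber over $(A_1,\dots,A_k)$ is a chain of surjections $I_0\to\dots\to I_k$ with maps $A_j\to I_j$ as above. Morphisms are compatible levelwise surjections. Let $Y$ be the object with $Y_j=\{0,1\}^{k-j}$ and with every $A_j$ sent to the origin. The levelwise product gives natural morphisms $I\leftarrow I\times Y\to Y$, which contract the fiber. This proves the claim.

The nondegenerate maps are thus the nonunital symmetric monoidal functors $BM\to BM'$. Each of these preserves the unit up to equivalence. By \cite[Corollary 5.4.4.7]{HA}, such functors form the space of symmetric monoidal functors, which is $\Map_{\CAlg(\cS)}(M,M')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
For (1), we may replace $M'$ by its core. Lemmas \ref{lem:BM} and \ref{lem:loc}, applied to $M=1$, identify $\Map^{\nd}(c1,cM')$ with the space of automorphisms $\lambda$ of the unit of $BM'$, which is $\Pic(M')$. The binary operation belonging to $\lambda$ is $\lambda\circ(\lambda\otimes\lambda)^{-1}\simeq\lambda^{-1}$. This proves (1).

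For (2), note that $\Map^{\nd}(c1,cM')$ is a group under the termwise product. Restriction $\Map^{\nd}(cM,cM')\to\Map^{\nd}(c1,cM')$ is equivariant for this group. Passing to the fiber over the unit, we must show that
\[
c\colon\CAlg(\Cat)\to\Op(\Cat)_{c1/}
\]
is fully faithful. The embedding of $\Cat$ in simplicial spaces preserves products, so we may replace $\Cat$ by $\cS$. The functor $c$ then preserves sifted colimits, so we may assume that $M$ is free on a finite set. By Lemma \ref{lem:BM}, the space $\Map_{c1/}(cM,cM')$ is the fiber of
\[
\Map^{\nd}_{\mathrm{Lur}}(cM,(BM')^\otimes)\to\Map^{\nd}_{\mathrm{Lur}}(c1,(BM')^\otimes).
\]
By Lemma \ref{lem:loc}, the target is contractible and the source is $\Map_{\CAlg(\cS)}(M,M')$.
\end{proof}

\begin{cor}\label{cor:constant}
The space of equivalences $c\cC\simeq c\cD$ in $\Op(\Cat)$ is $\Eq^\otimes(\cC,\cD)\times\Pic(\cD)$.
\end{cor}

\begin{proof}
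Let $\varphi$ be an equivalence, and choose $x$ with $\varphi_3(x)\simeq\one$. Then $\varphi_2(x)\otimes\varphi_2(\one)\simeq\one$, so $\varphi$ is nondegenerate. Moreover, $\sus_L\otimes c(f)$ is an equivalence exactly when $f$ is.
\end{proof}

\section{\label{sec:arity}Recovering the arities}

In this section and the next, we fix stable bases $\cC,\cD$ and an equivalence $\Phi\colon\Op(\cC)\to\Op(\cD)$. Our first task is to show that $\Phi$ acts arity by arity.

\begin{prop}\label{prop:arity}
There are equivalences $K_n\colon\Seq_n(\cC)\to\Seq_n(\cD)$ whose product $K$ satisfies $U\Phi\simeq KU$.
\end{prop}

By \eqref{eq:free}, in each arity $F$ is the sum of the identity and finitely many functors $X\mapsto H(X,\dots,X)$, where $H$ is exact in each of at least two variables. The first derivatives of these functors vanish. The monadic functor $U\colon\Op(\widehat\cC)\to\Seq(\widehat\cC)$ therefore induces an equivalence on stabilizations \cite[Corollary 6.2.2.17]{HA}. By restriction, $\Sp(\Op(\cC))\simeq\Seq(\cC)$. We write $\triv$ for $\Omega^\infty$, so that $U\triv\simeq\id$. Over $\widehat\cC$, this functor has a left adjoint $\cot$, and $\cot\Free\simeq\id$.

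Let $\Seq_{\leq n}(\cC)$ consist of the sequences that vanish above arity $n$. Call a map of operads an \textbf{$n$-equivalence} if it is an equivalence in arities $\leq n$.

\begin{lem}\label{lem:hurewicz}
If $u\colon P\to Q$ is an $(n-1)$-equivalence, then the cofiber of $\cot u$ vanishes in arities $<n$, and in arity $n$ it is the cofiber of $u(n)$. Consequently, a map $u$ in $\Op(\cC)$ is an $n$-equivalence if and only if $\Map(u,\triv Y)$ is an equivalence for all $Y\in\Seq_{\leq n}(\cC)$.
\end{lem}

\begin{proof}
The monadic resolution gives $\cot P\simeq|F^\bullet UP|$. In arity $m$, the cofiber of the degeneracy $P(m)\to F^sUP(m)$ is a sum of tensor products of terms of $P$ of arity less than $m$. This proves the first assertion. The second follows by induction on $n$, taking $Y$ to be the cofiber of $u(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arity}]
The equivalence $\Sp(\Phi)\colon\Seq(\cC)\to\Seq(\cD)$ commutes with $\triv$. We show by induction that it identifies the subcategories $\Seq_{\leq n}$, starting from $\Seq_{\leq1}=0$. If this holds for $n$, then by Lemma \ref{lem:hurewicz} the functor $\Phi$ identifies the operads that vanish in arities $\leq n$. It is therefore enough to prove that $Y$ lies in $\Seq_{\leq n+1}$ if and only if
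\begin{equation}\label{eq:test}
\Map(P\times Q,\triv Y)\to\Map(P,\triv Y)\times\Map(Q,\triv Y)
\end{equation}
is an equivalence for every $P$ vanishing in arities $\leq n$ and every $Q$.

Apply Lemma \ref{lem:hurewicz} to $0\to P$ and to $Q\to P\times Q$. It shows that $\cot P\oplus\cot Q\to\cot(P\times Q)$ is an equivalence in arities $\leq n+1$, which gives one implication. Conversely, let $N\geq n+2$ and $x\in\cC$. Take $P=\Free(\ind_{N-1}x)$ and $Q=\Free(\ind_2\one)$. By \eqref{eq:free}, the map $P\amalg Q\to P\times Q$ is an $(N-1)$-equivalence, and its fiber in arity $N$ is a nonempty sum of copies of $\ind_Nx$. If \eqref{eq:test} is an equivalence, then $\Map(\Sigma x,Y(\ul N))$ is contractible. Since $x$ is arbitrary, $Y$ vanishes in arity $N$.

It follows that $\Sp(\Phi)$ identifies the subcategories $\Seq_n$, because $\Seq_n$ is the orthogonal of $\Seq_{\leq n-1}$ in $\Seq_{\leq n}$. Next, $\Free\colon\Seq_n(\cC)\to\Op(\cC)$ is fully faithful by \eqref{eq:free}. Its image consists of the operads $P$ for which $\Map(P,\triv Y)$ is contractible whenever $Y\in\Seq_m(\cC)$ and $m\neq n$. Indeed, such a $P$ vanishes below arity $n$, so $\Free(P(n))\to P$ is an $n$-equivalence, and then an equivalence by Lemma \ref{lem:hurewicz}.

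Hence $\Phi\Free\simeq\Free K_n$ on $\Seq_n(\cC)$ for an equivalence $K_n$. The proposition follows by passing to right adjoints.
\end{proof}

\section{\label{sec:trees}Recovering the trees}

We now show that, up to homotopy, the composition law of $\Phi(P)$ along a tree involves only the composition law of $P$ along that same tree. Unless a mapping space is mentioned, maps of functors in this section are taken in homotopy categories.

\subsection{Components}

For an exact functor $g\colon\cC\to\cD$, let $g\ang n\colon\Op(\cC)\to\cD$ be the functor $P\mapsto g(P(n))$. Let $\Day(g_1,\dots,g_k;g)$ be the space of natural transformations
\[
g_1(x_1)\otimes\dots\otimes g_k(x_k)\to g(x_1\otimes\dots\otimes x_k).
\]
We write $\mu_T$ for the structure map of an operad along an operation $T$ of $\cT$.

\begin{lem}\label{lem:components}
If \eqref{eq:weight} holds, then $(u_T)\mapsto\sum_Tg(\mu_T)\circ u_T$ is an equivalence
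\[
\prod_{T\in\cT(n_1,\dots,n_k;N)}\Day(g_1,\dots,g_k;g)\to\Map\Bigl(\bigotimes_ig_i\ang{n_i},\,g\ang N\Bigr).
\]
\end{lem}

\begin{proof}
The functor $P\mapsto(P(n_i))_i$ has the left adjoint $(x_i)\mapsto\Free(\bigoplus_i\ind x_i)$. So the target is the space of natural maps from $\bigotimes g_i(x_i)$ to $g(\Free(\bigoplus\ind x_i)(N))$. The latter functor is a finite sum. A summand that does not depend on $x_i$ receives only a contractible space of maps, because the source vanishes at the terminal object $x_i=0$. By \eqref{eq:weight}, the remaining summands contain each $x_i$ exactly once, and they are indexed by $\cT(n_1,\dots,n_k;N)$.
\end{proof}

We call the $u_T$ the \textbf{components} of the corresponding map.

\begin{defn}
A \textbf{presentation} of $\Phi$ consists of equivalences $g_n\colon\cC\to\cD$ and natural equivalences $\Phi(-)(n)\simeq g_n\ang n$ for $n\geq2$. Given a presentation, the structure map of $\Phi(-)$ along $T$ has components $m_{T,T'}$. We call $T$ \textbf{good} if $m_{T,T'}=0$ for $T'\neq T$ and $m_{T,T}$ is an equivalence.
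\end{defn}

\begin{prop}\label{prop:good}
The equivalence $\Phi$ has a presentation for which every operation of $\cT$ is good.
\end{prop}

\begin{lem}\label{lem:cancel}
If two of $T$, $S$ and $T\circ_vS$ are good, so is the third. To deduce that $S$ is good, it suffices to know the goodness of $T\circ_vS$ after each variable outside $S$ has been set equal to an object $y$ with $g_n(y)\simeq\one$.
\end{lem}

\begin{proof}
By naturality, $m_{T\circ_vS,R}$ is the sum of the maps $m_{T,T'}\circ(m_{S,S'}\otimes\id)$ over all $(T',S')$ with $T'\circ_vS'=R$. Substitution is injective in each variable separately. So if $T$ or $S$ is good, each sum has at most one term, and one of its two factors is an equivalence. To cancel $m_{T,T}$, specialize the variables outside $S$ as stated. To cancel $m_{S,S}$, set all variables of $S$ but one equal to $\one$.
\end{proof}

\subsection{Graphs and stars}

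By Proposition \ref{prop:arity}, we have an equivalence of monads $\theta\colon FK\simeq KF$. Let $V$ be a nonempty finite set and let $X_v\in\Seq_{n_v}$ for $v\in V$. Let $F_V(X)$ be the summand of $F(\bigoplus_vX_v)$ given by the trees in which each $X_v$ occurs exactly once. It lies in the arity $N$ prescribed by \eqref{eq:weight}. In that arity it is the image of the idempotent $\prod_v(1-F(p_v))$, where $p_v$ kills $X_v$. Hence $\theta$ restricts to equivalences
\[
F_V(KX)\simeq KF_V(X).
\]
They are natural in $X$ and in bijections of $V$. They also commute with the substitution maps $F_{V'}((F_{V_t}(X))_{t\in V'})\to F_V(X)$ for partitions $V=\coprod_{t\in V'}V_t$. Such a map is the inclusion of the trees in which every $V_t$ is a subtree.

Forgetting the root, the leaves and the flags of a tree leaves an undirected graph on $V$. We decompose $F_V$ as a sum over these graphs.

\begin{lem}\label{lem:graph}
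The equivalence $\theta$ preserves the decomposition by graphs.
\end{lem}

\begin{proof}
The sum over the graphs containing a given edge $\{v,w\}$ is the image of a substitution map. So the component of $\theta$ from one graph to another vanishes unless every edge of the first is an edge of the second. All the graphs have $|V|-1$ edges.
\end{proof}

\begin{construction}\label{con:star}
Fix $n$ and put $J=\{0,\dots,n\}$. For $Z\in\Seq_n$, let $H(Z)$ be the summand of $F_{\{*\}\amalg J}(Z,(c_j)_{j\in J})$ belonging to the star with center $*$. We regard it as a functor of the variables $c_j$, which range over all arities. Every flag of the center is joined to one $c_j$. Sorting by the index $j$ at its output, we get
\[
H(Z)=\bigoplus_{j\in J}Z(J\setminus j)\otimes C_j,
\]
where $C_j$ depends only on the variables $c_i$. We write this as $H=h\rho$, with $\rho Z=(Z(J\setminus j))_{j}\in\cC^J$ and $h((x_j)_j)=\bigoplus_jx_j\otimes C_j$. The same notation is used for $\cD$.

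Let $Z,Z'$ be functors from any $\infty$-category of parameters to $\Seq_n(\cC)$. We say that $p\colon\rho Z\to\rho Z'$ \textbf{matches} $p'\colon\rho KZ\to\rho KZ'$ if $\theta$ identifies $h(p')$ with $Kh(p)$. This makes sense by Lemma \ref{lem:graph}.
\end{construction}

Matching has three formal properties.
\begin{enumerate}
\item[(M1)] Each of $p$ and $p'$ determines the other. Indeed, $h$ is faithful: when all $c_i$ equal $\ind_2\one$, each $C_j$ is a nonempty finite sum of copies of $\one$.
\item[(M2)] Matching is preserved by sums and composites, and $\rho(u)$ matches $\rho(Ku)$ for every $u\colon Z\to Z'$.
\item[(M3)] Matching is preserved by the action of $\Sigma_J$ on maps $\rho Z\to\rho Z'$, given by transport along the bijections $J\setminus j\to J\setminus s(j)$.
\end{enumerate}

Suppose that $Z=F_{\{a,b\}}(X_a,X_b)$ has arity $n$. The $j$th entry of $\rho Z$ is a sum of trees whose leaves and root are labelled by $J$, with $j$ at the root. For $B\subset J$, let $\pi_B$ be the projection of $\rho Z$ onto the trees in which $B$ is the set of labels on the flags of $b$. Then $h(\pi_B)$ projects onto a single graph summand of $F_{\{a,b\}\amalg J}$. In this graph $a$ is joined to $b$, the elements of $B$ are joined to $b$, and the other elements of $J$ are joined to $a$. Lemma \ref{lem:graph} gives:
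\begin{enumerate}
\item[(M4)] The projection $\pi_B$ matches the projection $\pi_B$ of $\rho F_{\{a,b\}}(KX_a,KX_b)$.
\end{enumerate}

\subsection{Vertices with at least three inputs}

The object $\rho(\ind x)$ is a sum of copies of $x$ indexed by the permutations $\beta$ of $J$. The copy indexed by $\beta$ lies in the entry $\beta^{-1}(0)$, where it corresponds to the bijection $J\setminus\beta^{-1}(0)\to\ul n$. Let $e_\beta$ be the projection onto it. An element $s\in\Sigma_J$ takes $e_\beta$ to $e_{\beta s^{-1}}$. The group $\Sigma_n$ also acts on the functor $\ind$, and conjugation by $r\in\Sigma_n$ takes $e_\beta$ to $e_{r\beta}$. Both actions identify the summands by the identity of $x$.

\begin{lem}\label{lem:flags}
Let $n\geq3$. There are an equivalence $g_n\colon\cC\to\cD$ and natural equivalences $\kappa\colon\ind g_n\to K\ind$ and $\psi\colon g_n\ev\to\ev K$ with the following properties.
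\begin{enumerate}
\item Under $\kappa$, the projection $e_\beta$ of $\rho(\ind x)$ matches the projection $e_\beta$ of $\rho(\ind g_nx)$.
\item The map $\kappa^{-1}\psi\colon g_n(\ev\ind x)\to\ev\ind(g_nx)$ preserves the decomposition into summands indexed by $\Sigma_n$, and it is the identity on the summand of $\id$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: every $e_\beta$ has a match.} Let $A\subset\ul n$ have two elements. Consider a tree with lower vertex $a$ and binary upper vertex $b$ whose leaves at $b$ are $A$. It exhibits $\ind_nx$ as a natural retract of $F_{\{a,b\}}(\ind_{n-1}x,\ind_2\one)$. On this retract, $\pi_B$ restricts to the sum of the $e_\gamma$ with $\gamma(B)=A$. That sum has a match, by (M2) and (M4).

Now take $B=\beta^{-1}(A)$, and multiply these sums over all $A$. Since $n\geq3$, a permutation is determined by the preimages of the two-element subsets of $\ul n$. So the product is $e_\beta$. Let $e'_\beta$ be its match. By (M1)--(M3), the $e'_\beta$ are orthogonal idempotents of $\rho K\ind$ with sum $1$, and $\Sigma_J$ and $\Sigma_n$ permute them as they permute the $e_\beta$.

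\emph{Step 2: $e'_\beta$ is supported in the entry $\beta^{-1}(0)$.} The entries at $0$ of the $e'_\beta$ decompose $\ev K\ind$. The stabilizer of $0$ in $\Sigma_J$ permutes their indices freely, and it acts through the symmetric group action on $(K\ind x)(\ul n)$. Let $y\colon\cC\to\cD$ be the sum of the summands over a set of orbit representatives. The map $\ind y\to K\ind$ adjoint to its inclusion is then an equivalence.

Let $\varepsilon'_i$ be the projection of $\rho K\ind$ onto its $i$th entry. Under $K\ind\simeq\ind y$, it is a sum of standard projections of $\rho(\ind y)$. Step 1 applied to $\Phi^{-1}$ therefore shows that some idempotent $\varepsilon_i$ of $\rho\ind$ matches $\varepsilon'_i$.

Since $\varepsilon'_i$ is central, $\varepsilon_i$ commutes with all $e_\beta$ and with $\Sigma_n$. So $\varepsilon_i=\bigoplus_\beta\varepsilon_{i,\beta}$ for idempotents $\varepsilon_{i,\beta}$ of $\id_\cC$, and $\varepsilon_{i,r\beta}=\varepsilon_{i,\beta}$. By (M3), we also have $\varepsilon_{s(i),\beta s^{-1}}=\varepsilon_{i,\beta}$. Suppose that $i\neq\beta^{-1}(0)$, and choose $s\in\Sigma_J$ fixing $\beta^{-1}(0)$ and moving $i$. Then $\beta s^{-1}=r\beta$ for some $r\in\Sigma_n$, so $\varepsilon_{s(i),\beta}=\varepsilon_{i,\beta}$. These two idempotents are orthogonal, hence zero. Thus $\varepsilon'_ie'_\beta=0$.

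\emph{Step 3: construction of $\kappa$ and $\psi$.} Let $g_n$ be the image of $e'_{\id}$, which by Step 2 is a summand of $\ev K\ind$. Let $\kappa$ be adjoint to its inclusion. The map $\rho(\kappa)$ is $\Sigma_J$-equivariant, so it carries the summand indexed by $\beta$ isomorphically onto the image of $e'_\beta$. Hence $\kappa$ is an equivalence and (1) holds. Define $\psi$ at $Z$ as the composite
\[
g_n(\ev Z)\to\ev K(\ind\ev Z)\to\ev KZ
\]
of the inclusion and the counit. For $Z=\ind x$, its restriction to the summand of $r\in\Sigma_n$ is the inclusion of $g_n(x)$ followed by $K(r)$. This is an equivalence onto the image of $e'_r$. So (2) holds, and $\psi$ is an equivalence on induced objects.

Every $Z$ is the colimit of its bar resolution $(\ind\ev)^{\bullet+1}Z$. The functor $g_n\ev$ preserves this colimit because the resolution is $\ev$-split, and $\ev K$ preserves it because it is a left adjoint. Therefore $\psi$ is an equivalence.

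Finally, $\ev$ is essentially surjective, so $\psi$ shows that $g_n$ is too. The map
\[
\Map(x,\ev Z)\to\Map(g_nx,g_n\ev Z)
\]
is identified by $\psi$ and $\kappa$ with the equivalence $\Map(\ind x,Z)\to\Map(K\ind x,KZ)$. So $g_n$ is fully faithful.
\end{proof}

Next let $m\geq2$, $n\geq3$ and $N=m+n-1$, and consider
\[
Z=F_{\{a,b\}}(\ind_mx,\ind_ny),\qquad KZ\simeq F_{\{a,b\}}(K\ind_mx,\ind_ng_ny).
\]
Evaluated at $\ul N$, both decompose according to the \textbf{position of $b$}. By this we mean the record of which flag of $b$ is the inner edge, and which leaf or root each of its other flags is.

\begin{lem}\label{lem:position}
The equivalence $\psi\colon g_N(\ev Z)\to\ev KZ$ preserves the decomposition by the position of $b$.
\end{lem}

\begin{proof}
Put $J=\{0,\dots,N\}$. A position $u$ is an injection into $J$ from all but one of the flags of $b$. Let $B$ be its image, and let $\pi_u$ be the corresponding projection of $\rho Z$ or of $\rho KZ$. We claim that these two projections match.

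The map $h(\pi_u)$ is supported on the graph summand cut out by $h(\pi_B)$. This summand is contained in the image of a substitution map, whose source is the star with center $\ind_ny$ and with the neighbors
\[
(c_j)_{j\in B}\quad\text{and}\quad F_{\{a\}\amalg(J\setminus B)}(\ind_mx,(c_j)_{j\notin B}).
\]
On it, $h(\pi_u)$ is the restriction of the projection $h(e_\beta)$ of this star, where $\beta$ is determined by $u$. The equivalence $\theta$ respects substitution, graph summands, and $h(e_\beta)$, the last by Lemma \ref{lem:flags}(1). The claim follows.

On the other hand, $Z$ is a finite sum of copies of $\ind_N(x\otimes y)$, and $\pi_u$ is a sum of standard projections $e_\beta$ of these copies. By Lemma \ref{lem:flags} in arity $N$, the entry at $0$ of the match of $\pi_u$ is $\psi g_N(\pi_u)\psi^{-1}$. We conclude by (M1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
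In arities $n\geq3$, we use the presentation given by $g_n$ and $\psi$. Components are computed on the operads $\Free(\bigoplus_i\ind x_i)$, so Lemma \ref{lem:flags}(2) shows that the permutations in these arities are good. An operation with two vertices is determined by the positions of both. Applying Lemma \ref{lem:position} to each vertex shows that such an operation is good if both vertices have arity at least three.

It remains to deal with arity two. Choose $y_0$ with $g_3(y_0)\simeq\one$. The goodness of an operation with two ternary vertices gives $g_5(-\otimes y_0)\simeq g_3$. So $-\otimes y_0$ is an equivalence, and hence so is $g_2=g_4(-\otimes y_0)$.

Write $a\circ_ib$ for the operation that grafts $b$ on the $i$th input of a binary vertex $a$. Let $b'$ be ternary. For $X\in\Seq_2(\cC)$, the summand of $\ev F_{\{a,b'\}}(X,\ind y_0)$ in which $b'$ is positioned as in $a\circ_2b'$ is $\ev X\otimes y_0$. The corresponding summand of $\ev F_{\{a,b'\}}(KX,\ind g_3y_0)$ is $\ev KX$. The component of $\psi^{-1}\theta$ between these summands is a natural map
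\[
\ev KX\to g_2(\ev X).
\]
It is an equivalence for induced $X$ by Lemma \ref{lem:position}, and then for all $X$ by the bar resolution. We use it to complete the presentation. By this choice and Lemma \ref{lem:position}, the operation $a\circ_2b'$ satisfies the goodness condition when the variable of $b'$ is set equal to $y_0$.

We finish by repeated use of Lemma \ref{lem:cancel}. Let $b$ have arity at least three. The tree with $b$ and $b'$ on the first and second inputs of $a$ can be built starting from $a\circ_2b'$ or from $a\circ_1b$. In both cases the second step is a two-vertex operation in arities at least three. Hence $a\circ_1b$ is good. Exchanging the two inputs shows that $a\circ_2b$ is good.

Substituting the transposition of $\ul2$ for $a$ in $a\circ_1b$ gives $a\circ_2b$ followed by a permutation. So the transposition is good. Therefore every two-vertex operation whose upper vertex has arity at least three is good.

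Finally, let $T$ have two vertices, the upper one binary, and graft a ternary vertex on a leaf of the upper vertex. Composing the two highest vertices first shows that the resulting operation is good. It is also the substitution of $T$ into a good operation, so $T$ is good. Permutations and two-vertex operations generate $\cT$, and the proposition follows.
\end{proof}

\section{\label{sec:vanishing}A vanishing theorem}

This section is combinatorial. It proves the acyclicity of the complex that will contain our obstructions.

\begin{defn}\label{def:complex}
An \textbf{$s$-chain} in a tree $S$ consists of a subtree $S_0$, successively finer partitions $P_0=\{S_0\},P_1,\dots,P_s$ of $S_0$ into subtrees, and an ordering of the inputs of each block of each $P_i$. Its face is $(S_0,P_s)$. Let $B_s(S)$ be the free abelian group on the $s$-chains. For $1\leq i\leq s$, let $d_i$ omit $P_i$. Let $d_0$ be the sum of the restrictions of $P_1,\dots,P_s$ to the blocks of $P_1$. The alternating sum of these maps makes $B_\bullet$ a complex of functors $\Omega\to\Ab$.

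Let $\Theta_s$ be the set of isomorphism classes $\tau$ of trees $T_\tau$ with an $s$-chain whose face is the identity of $T_\tau$. These objects have no automorphisms, so $B_s=\bigoplus_\tau\ZZ[\Omega(T_\tau,-)]$. For $M\colon\Omega\to\Ab$, we put
\[
C^s(M)=\Hom(B_s,M)=\prod_{\tau\in\Theta_s}M(T_\tau).
\]
\end{defn}

\begin{defn}
Each edge of a tree $T$ has an upper end, which is a vertex or a leaf. It is plugged into a socket, which is an input of a vertex or, for the root edge, one additional symbol. A \textbf{regluing} $T'$ of $T$ is a bijection between upper ends and sockets that again defines a tree. It \textbf{moves} an edge of $T$ if it changes the socket of its upper end. Let $\Pi(T)$ be the set of regluings.
\end{defn}

If $T$ is an element of $\cT(n_1,\dots,n_k;N)$, then $\Pi(T)$ is the whole of this set. A morphism $T\to S$ induces a map $\Pi(T)\to\Pi(S)$: reglue the blocks according to $T'$, and leave the rest of $S$ unchanged. The resulting regluing moves exactly the images of the edges moved by $T'$. So for each functor $\Gamma\colon\Fin_*^{\op}\to\Ab$ we have a functor
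\[
M_\Gamma\colon\Omega\to\Ab,\qquad M_\Gamma(T)=\ZZ[\Pi(T)\setminus\{T\}]\otimes\Gamma(\Ver(T)_+).
\]

\begin{prop}\label{prop:vanishing}
The complex $C^\bullet(M_\Gamma)$ is acyclic for every $\Gamma$.
\end{prop}

For the proof we cut trees along an edge. Let $\Omega_e$ be the category of trees with a distinguished edge. For $G\colon\Omega_e\to\Ab$, put $q_!G(T)=\bigoplus_xG(T,x)$, where $x$ runs over the edges of $T$.

\begin{lem}\label{lem:edge}
The cohomology of $C^\bullet(q_!G)$ is the derived limit of $G$ over $\Omega_e$.
\end{lem}

\begin{proof}
The augmentation $B_0(S)\to\ZZ[\Ver(S)]$ sends a subtree to the sum of its vertices. It makes $B_\bullet(S)$ a resolution. Indeed, after ordering the inputs of every vertex of $S$, appending the partition into single vertices is an extra degeneracy.

For an edge $x$ of $S$, let $B^x_\bullet(S)$ be the subcomplex spanned by the chains whose face does not have $x$ as an edge. Put $B'_\bullet(S,x)=B_\bullet(S)/B^x_\bullet(S)$. Then
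\[
B'_s=\bigoplus_{\tau\in\Theta_s}\ \bigoplus_{x}\ZZ[\Omega_e((T_\tau,x),-)]
\]
is projective, and $C^\bullet(q_!G)=\Hom(B'_\bullet,G)$.

If $x$ is an inner edge, then $B^x_\bullet(S)=B_\bullet(S/x)$. If $x$ is a leaf or the root, at the vertex $v$, then $B^x_\bullet(S)$ is the sum of the complexes of the components of $S\setminus v$. In either case, the homology of $B^x_\bullet(S)$ is concentrated in degree zero. There it maps isomorphically onto the kernel of the surjection $\ZZ[\Ver(S)]\to\ZZ$ that sends $v$ to $1$ if $x$ is an input of $v$, to $-1$ if $x$ is its output, and to $0$ otherwise. This surjection is natural in $(S,x)$. Hence $B'_\bullet$ is a projective resolution of the constant functor $\ZZ$.
\end{proof}

Let $\Omega_+$ be the category of trees and root-preserving morphisms. Let $\Omega_-$ be the category of trees with a distinguished leaf, which morphisms must preserve. We adjoin $\eta$ to both as an initial object, and write $\Omega_\pm^\circ=\Omega_\pm\setminus\{\eta\}$. Cutting along the distinguished edge gives
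\begin{equation}\label{eq:cut}
\Omega_e\simeq(\Omega_-\times\Omega_+)\setminus\{(\eta,\eta)\}.
\end{equation}

\begin{lem}\label{lem:cofinal}
The functor $\Ver(-)_+\colon(\Omega_+^\circ)^{\op}\to\Fin_*$ is cofinal.
\end{lem}

\begin{proof}
Fix $k\geq0$. We must show that the following category $\mathcal J$ is weakly contractible. Its objects are trees $R$ with $k$ markers, each placed on a vertex or at the base point. A morphism passes from a tree to a root-preserving face, and sends the markers outside the face to the base point.

Let $\mathcal K$ be the category of pairs $(I,A)$, where $I$ is a finite set with at least two elements and $A\subset\ul k$. A morphism $(I,A)\to(I',A')$ requires $A'\subset A$. It consists of a surjection $I\to I'$ and a map $A\setminus A'\to I'$ whose values have at least two preimages. Define $\lambda\colon\mathcal J\to\mathcal K$ by sending $R$ to its set of leaves and its set of markers on vertices. On a morphism, it sends each leaf and each discarded marker to the leaf of the face below it.

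Fix $o=(I,A)$. Given $o\to\lambda(R)$, graft on each leaf of $R$ the corolla on its preimage in $I$, whenever this preimage has at least two elements. Place the markers of $A$ that are not on $R$ on the prescribed corollas. This defines a functor from the comma category $o/\lambda$ to the fiber of $\lambda$ over $o$, together with a natural transformation from it to the identity of $o/\lambda$. The fiber has a terminal object, the corolla on $I$. So $o/\lambda$ is weakly contractible, and $\lambda$ is a weak homotopy equivalence by Quillen's Theorem A.

Finally, $(I,A)\mapsto(I\times\{0,1\},A)$ is an endofunctor of $\mathcal K$, if discarded markers are placed in $I'\times\{0\}$. The first projection is a natural transformation to the identity. The second projection, with all of $A$ sent to $0$, is a natural transformation to the constant functor at $(\{0,1\},\emptyset)$. Hence $\mathcal K$ is weakly contractible.
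\end{proof}

\begin{lem}\label{lem:slot}
Let $\Lambda$ be a functor from $\Omega_-$ to finite sets with $\Lambda(\eta)=\emptyset$. Using \eqref{eq:cut}, put
\[
G(T_-,T_+)=\ZZ[\Lambda(T_-)]\otimes\Gamma\bigl((\Ver(T_-)\amalg\Ver(T_+))_+\bigr).
\]
Then $C^\bullet(q_!G)$ is acyclic.
\end{lem}

\begin{proof}
By Lemma \ref{lem:edge}, we must show that the derived limit of $G$ vanishes. The category $\Omega_e$ is the union of the cosieves $\Omega_-\times\Omega_+^\circ$ and $\Omega_-^\circ\times\Omega_+$. The derived limit over the first vanishes, because $\eta$ is initial in $\Omega_-$ and $G(\eta,-)=0$.

For fixed $T_-$, the functor $G(T_-,-)$ is pulled back from a functor on $\Fin_*^{\op}$. Since $\Fin_*$ has a zero object, Lemma \ref{lem:cofinal} gives
\[
G(T_-,\eta)\xrightarrow{\ \simeq\ }\holim_{T_+\in\Omega_+^\circ}G(T_-,T_+).
\]
So the derived limit over the second cosieve maps by an equivalence to the derived limit over the intersection. The Mayer--Vietoris sequence finishes the proof.
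\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
A \textbf{slot} of a regluing $T'$ of $T$ is a moved edge of $T$ such that no edge strictly above it is moved. Every $T'\neq T$ has a slot, and morphisms of $\Omega$ induce bijections on sets of slots. Let $M^p(T)$ be the sum of copies of $\Gamma(\Ver(T)_+)$ indexed by the tuples $(T',x_0,\dots,x_p)$, where the $x_i$ are slots of $T'$, not necessarily distinct. Taking cochains on the full simplex on each set of slots gives an exact sequence of functors
\[
0\to M_\Gamma\to M^0\to M^1\to\cdots.
\]

Cut $T$ at an edge $x_0$ into $T_-$ and $T_+$. A regluing with slot $x_0$ leaves $T_+$ intact. It is therefore the same as a regluing of $T_-$ that moves the distinguished leaf, and the two have the same slots. Hence $M^p=q_!G^p$, with $G^p$ as in Lemma \ref{lem:slot}. Here $\Lambda(T_-)$ is the set of regluings of $T_-$ that move the distinguished leaf, equipped with $p$ slots. So every $C^\bullet(M^p)$ is acyclic. The functor $C^\bullet$ is exact, and the double complex $C^\bullet(M^\bullet)$ lies in the first quadrant. The proposition follows.
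\end{proof}

\section{\label{sec:proof}Proof of the main result}

Let $\Day$ be the Day convolution $\infty$-operad of exact functors $\cC\to\cD$ \cite[Section 2.2.6]{HA}. Its spaces of operations are those of Lemma \ref{lem:components}. By its universal property, $\cT$-algebras in $\Day$ are the termwise exact lax $\cT$-monoidal functors $c\cC\to c\cD$.

Let $\cG\subset\Alg_\cT(\Day)^\simeq$ consist of the algebras whose terms and structure maps are equivalences. This is the space of equivalences $c\cC\simeq c\cD$. By Corollary \ref{cor:constant}, Theorem \ref{thm:main} asserts that
\[
\Delta\colon\cG\to\Eq(\Op(\cC),\Op(\cD))
\]
is an equivalence, where $\Delta(Q)$ is the induced functor on $\cT$-algebras. We construct a retraction of $\Delta$ and show that its fibers are contractible.

\begin{construction}\label{con:epsilon}
Let $\cN$ be the operad with colors $n\geq2$ and a single operation $(n_1,\dots,n_k)\to N$ whenever \eqref{eq:weight} holds. Its algebras are positively graded nonunital commutative algebras, and there is a map $\cT\to\cN$. Restriction gives colimit-preserving symmetric monoidal functors between the $\infty$-categories
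\[
\cF=\Fun(\Op(\cC),\widehat\cD)\ \longleftarrow\ \widehat\cF=\Fun(\Op(\widehat\cC),\widehat\cD)\ \longrightarrow\ \cF'=\Fun(\Alg_\cN(\widehat\cC),\widehat\cD),
\]
with their pointwise tensor products. Exact functors $g\colon\cC\to\cD$, and operations between them, extend uniquely to ind-completions. So each of the three contains objects $g\ang n$. Let $\cE\subset\cF^\otimes\times_{\Fin_*}\cN^\otimes$ be the full suboperad spanned by the pairs $(g\ang n,n)$. Define $\widehat\cE$ and $\cE'$ in the same way. Evaluation gives compatible maps of $\infty$-operads
\[
\Day\times\cT\to\widehat\cE\to\cE,\qquad\Day\times\cN\to\cE'.
\]

The proof of Lemma \ref{lem:components} applies equally to $\widehat\cF$, so $\widehat\cE\to\cE$ is an equivalence. It also applies to $\cF'$. There the only summand of the free $\cN$-algebra in the relevant degree that depends on all $x_i$ is a single copy of $\bigotimes_ix_i$. So $\Day\times\cN\to\cE'$ is an equivalence. We obtain a map of $\infty$-operads
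\[
\varepsilon\colon\cE\simeq\widehat\cE\to\cE'\simeq\Day\times\cN\to\Day,
\]
whose restriction to $\Day\times\cT$ is the projection. It sends $g\ang n$ to $g$, and it sends an operation to the sum of its components.
\end{construction}

A functor $\Op(\cC)\to\Op(\cD)$ is a $\cT$-algebra in $\cF$. By Proposition \ref{prop:good}, every equivalence is a $\cT$-algebra in $\cE$ over $\cN$, and $\varepsilon$ carries it into $\cG$. We thus have a map
\[
\varepsilon\colon\Eq(\Op(\cC),\Op(\cD))\to\cG
\]
with $\varepsilon\Delta\simeq\id$. From now on, fix two equivalences $\Phi$ and $\Phi'$, with presentations $(g_n)$ and $(g'_n)$ as in Proposition \ref{prop:good}.

\begin{lem}\label{lem:diagonal}
Let $\varphi\colon\Phi\to\Phi'$ be a natural equivalence. The components $\varphi_{n,\sigma}$ of $\varphi_n\colon g_n\ang n\to g'_n\ang n$ vanish for all $\sigma\neq\id$ in $\Sigma_n$.
\end{lem}

\begin{proof}
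Let $T\in\cT(m,n;N)$ have two vertices. We compare components in the relation $\varphi_N\circ\mu_T\simeq\mu_T\circ(\varphi_m\otimes\varphi_n)$. On the left, the component at $\sigma T$ is $\varphi_{N,\sigma}\circ m_{T,T}$. On the right, only operations with the same set of upper leaves as $T$ occur.

If $N\geq3$ and $\sigma\neq\id$, we can choose $T$ with a binary upper vertex whose pair of leaves is not preserved by $\sigma$. Setting one variable equal to $\one$ gives $\varphi_{N,\sigma}=0$. For arity two, take $m=2$ and $n=3$. The left side now has a single component, at $T$. Hence $\varphi_{2,\sigma}\otimes\varphi_{3,\id}=0$ for $\sigma\neq\id$. Since $\varphi_{3,\id}$ is an equivalence and $g_3$ takes the value $\one$, we get $\varphi_{2,\sigma}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\varepsilon\Delta\simeq\id$, it suffices to prove that $\varepsilon$ induces an equivalence from the space of paths $\Phi\simeq\Phi'$ to the space of paths $\varepsilon\Phi\simeq\varepsilon\Phi'$. Fix a path $y$ of the second kind, with underlying equivalences $y_n\colon g_n\to g'_n$. Let $\varphi_n\colon g_n\ang n\to g'_n\ang n$ have component $y_n$ at the identity and no other components. All operations are good, so the $\varphi_n$ commute with the structure maps up to homotopy. By Lemma \ref{lem:diagonal}, the fiber over $y$ is the space of those maps $\Phi\to\Phi'$ over $y$ whose terms are homotopic to the $\varphi_n$. We show that this space is contractible.

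Regard $\Phi$ and $\Phi'$ as $\cT$-algebras in $\widehat\cF$, and $\varepsilon\Phi$ and $\varepsilon\Phi'$ as $\cT$-algebras in $\cF'$. Let $\widetilde F$ be the free $\cT$-algebra monad on sequences without symmetric group actions. It is a sum over planar trees with numbered leaves, and its $s$-fold iterate is a sum over $\Theta_s$. The monadic resolution of $\Phi$ gives $\Map(\Phi,\Phi')\simeq\Tot X^\bullet$, where
\[
X^s=\Map(\widetilde F^s\Phi,\Phi')=\prod_{\tau\in\Theta_s}\Map\Bigl(\bigotimes_{v\in\Ver(T_\tau)}\Phi(\inp(v)),\ \Phi'(\operatorname{leaves}(T_\tau))\Bigr).
\]
In the same way $\Map(\varepsilon\Phi,\varepsilon\Phi')\simeq\Tot Y^\bullet$, and $\varepsilon$ induces a cosimplicial map $X^\bullet\to Y^\bullet$. The maps $\varphi_n$ single out a compatible family of path components of the $X^s$. Let $Z^\bullet$ be the fiber over $y$ of the restriction of $X^\bullet\to Y^\bullet$ to these components. The space in question is $\Tot Z^\bullet$.

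We compute its homotopy groups levelwise. For $t\geq1$ and a finite set $V$, let $\Gamma_t(V_+)$ be $\pi_t$ of the space of endomorphisms of the tensor product functor $\cC^V\to\cC$. This is a functor on $\Fin_*^{\op}$. A pointed map acts by substituting tensor products for the variables, and by tensoring with the identity of the variables sent to the base point.

Consider the factor of $X^s$ belonging to a tree $T$ with $N$ leaves. Its base point has a single component, which is an equivalence
\[
\gamma_T\colon\bigotimes_vg_{n_v}(x_v)\to g'_N\Bigl(\bigotimes_vx_v\Bigr).
\]
By Lemma \ref{lem:components}, the assignment $u\mapsto g'_N(u)\circ\gamma_T$ identifies $\pi_t$ of this factor with
\[
\ZZ[\Pi(T)]\otimes\Gamma_t(\Ver(T)_+).
\]
The same assignment identifies $\pi_t$ of the corresponding factor of $Y^s$ with $\Gamma_t(\Ver(T)_+)$, and $\varepsilon$ becomes the sum over $\Pi(T)$. This map is surjective, and its kernel projects isomorphically onto $M_{\Gamma_t}(T)$. Thus $Z^s$ is connected and simple, and $\pi_tZ^s=C^s(M_{\Gamma_t})$.

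The cofaces are those of Definition \ref{def:complex}. For $0<i<s$, the coface $d^i$ into $X^s$ comes from the multiplication of $\widetilde F$. The last one precomposes with the structure maps of $\Phi$ on the blocks. The zeroth one tensors together one map for each block of $P_1$, and then applies a structure map of $\Phi'$. It is multilinear, so on $\pi_t$ it is a sum over these blocks, with the base point inserted in all the others. All structure maps involved are good. By their naturality and associativity, they act on regluings as in Section \ref{sec:vanishing} and on $u$ through the functoriality of $\Gamma_t$.

By Proposition \ref{prop:vanishing}, we have $\pi^s\pi_tZ^\bullet=0$ for all $s\geq0$ and $t\geq1$. Now use the Postnikov tower of $Z^\bullet$, as in \cite{Bou89}. The obstruction to lifting a point of $\Tot\tau_{\leq t-1}Z^\bullet$ to $\Tot\tau_{\leq t}Z^\bullet$ lies in $\pi^{t+1}\pi_tZ^\bullet$. The space of lifts has homotopy groups $\pi^{t-i}\pi_tZ^\bullet$. So every stage is contractible, and so is their limit $\Tot Z^\bullet$.
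\end{proof}

\section{\label{sec:koszul}Uniqueness of Koszul duality}

Let $\cC$ be stable and presentably symmetric monoidal. Lurie's bar construction for the composition product is an equivalence $B\colon\Op(\cC)\to\coOp(\cC)$ to reduced cooperads \cite[Theorem 3.4]{Heu24}; see also \cite[Theorem 4.2.4]{BB24}. Composing with it, we obtain the following from Theorem \ref{thm:main}.

\begin{cor}
The assignment $(f,L)\mapsto B(\sus_L\otimes f(-))$ is an equivalence
\[
\Eq^\otimes(\cC,\cC)\times\Pic(\cC)\to\Eq(\Op(\cC),\coOp(\cC)).
\]
\end{cor}

The contravariant form of the duality can be characterized without choosing a model for cooperads. Let $\Sp^\omega$ be the stable base of finite spectra, and let $\mathrm{Com}=c\Sph$ be the reduced commutative operad.

\begin{defn}\label{def:duality}
A \textbf{duality functor} is a functor $\KD\colon\Op(\Sp)^{\op}\to\Op(\Sp)$, together with an equivalence $\KD(\mathrm{Com})(2)\simeq\Sph^{-1}$ of spectra, such that:
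\begin{enumerate}
\item $\KD$ carries filtered colimits of operads to limits;
\item $\KD$ restricts to an equivalence $\Op(\Sp^\omega)^{\op}\simeq\Op(\Sp^\omega)$.
\end{enumerate}
\end{defn}

There are two known examples. The first is Ching's derived Koszul dual, the Spanier--Whitehead dual of the point-set bar construction \cite[Section 4]{Chi12}. Strict reduced operads of spectra present $\Op(\Sp)$ by rectification \cite{PS18,CH20}; the choice of point-set spectra does not matter, since $\cT$ is $\Sigma$-free and has no nullary operations. Ching proves that the double dual of a termwise finite operad is naturally equivalent to the operad itself, which gives (2).

The second is the Spanier--Whitehead dual of $B$, as in \cite{Lur17}. It satisfies (2) because $B$ and its inverse preserve termwise finiteness, and duality exchanges termwise finite operads and cooperads.

In both examples, each term of the bar construction is a finite colimit of smash products of terms of the operad. This gives (1). In both, $\KD(P)(2)$ is naturally the dual of $\Sigma P(2)$, which provides the normalization.

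\begin{thm}\label{thm:koszul}
The space of duality functors is contractible. In particular, the two examples above are equivalent as functors $\Op(\Sp)^{\op}\to\Op(\Sp)$, by an equivalence that is unique up to contractible choice once it is required to respect the normalizations.
\end{thm}

\begin{proof}
The $\infty$-category $\Op(\Sp)$ is compactly generated by the operads $\Free(\ind\Sph^k)$. If $P$ is compact, then $\cot P$ is therefore termwise finite. In each arity, the simplicial object $F^\bullet UP$ has finitely many nondegenerate summands. So the proof of Lemma \ref{lem:hurewicz} shows that the cofiber of $P(n)\to(\cot P)(n)$ is a finite colimit of smash products of lower terms of $P$. By induction, $P$ is termwise finite.

A functor satisfying (1) is the right Kan extension of its restriction to the compact operads, and hence of its restriction to $\Op(\Sp^\omega)$. Restriction to $\Op(\Sp^\omega)$ is thus fully faithful on such functors.

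Let $\KD_0$ be either of the two examples. The space $\Eq^\otimes(\Sp^\omega,\Sp^\omega)$ is contractible, since $\Sp^\omega$ is the initial stable base. By Theorem \ref{thm:main}, the assignment $L\mapsto\KD_0(\sus_L\otimes-)$ identifies $\Pic(\Sph)$ with the space of anti-equivalences of $\Op(\Sp^\omega)$. The same formula extends each of them to a functor satisfying (1). So the functors satisfying (1) and (2) form the space $\Pic(\Sph)$.

Under this identification, evaluation at $\mathrm{Com}$ in arity two is the map $L\mapsto\Sigma^{-1}L^{-1}$. This is a self-equivalence of $\Pic(\Sph)$. The space of duality functors is its fiber over $\Sph^{-1}$, and is therefore contractible.
\end{proof}

\end{document}
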